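\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,hmargin=2.4cm,vmargin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Pb}{Pb}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\catH}{\mathbf{H}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\To}{\Rightarrow}

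\begin{document}

\title{Univalent universes in classical homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using embeddings into injective spaces, we show that the $\infty$-category of all topological spaces, localized at the homotopy equivalences, is locally cartesian closed. Moreover, each of its morphisms is classified by a univalent universe closed under dependent sums, dependent products, path spaces and finite colimits. Classical homotopy theory is therefore an elementary $\infty$-topos in the predicative sense, although it has no subobject classifier. No large cardinals are needed, and the same results hold for second countable spaces. The main step is a fixed point argument showing that an inductively generated family of subspaces of Scott's graph model is a Dold fibration.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Awodey and Warren \cite{AW09}, types are commonly read as spaces and dependent types as fibrations. For topological spaces and Hurewicz fibrations, van den Berg and Garner \cite{BG12} turned this reading into a model of identity types. To interpret also dependent products and univalence, one usually passes to simplicial sets \cite{KL21}, which retain only the weak homotopy type of a space, or to other Grothendieck $\infty$-toposes \cite{Shu19}. There are two reasons for doing so. The category $\Top$ is not cartesian closed, and the standard construction of universes depends on working with presheaves. In fact, attempts based on the real interval have met obstacles: the universes of Orton and Pitts \cite{OP19} are not univalent, and Swan \cite{Swa18} has ruled out several kinds of univalent universe in the Kleene--Vesley topos. To our knowledge it has remained open whether the homotopy theory of topological spaces itself, taken up to genuine homotopy equivalence, has dependent products and univalent universes.

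The first difficulty is milder than it seems. Rosick\'y \cite{Ros99} proved that $\Top$ has weak exponentials. Clementino, Hofmann and Ribeiro \cite{CHR20} extended this to many topological categories by isolating the reason: separated objects embed into injective ones, and injective objects are exponentiable. Weak exponentials and weak dependent products have mostly been used to study exact completions (see \cite{CR00,BM18a}). Recently, however, Low \cite{Low26} obtained the following result on the $\infty$-category $\catH$ of all topological spaces localized at the homotopy equivalences.

\begin{theorem}[Low]\label{th:low}
$\catH$ is cartesian closed.
\end{theorem}

Here we answer the question above. Let $\catC$ be a locally cartesian closed $\infty$-category with finite limits and colimits. A morphism $\pi:E\to U$ is \emph{univalent} if, for every morphism $f$, the space of pullback squares from $f$ to $\pi$ is empty or contractible (see \cite{GK17}). Equivalently, pulling back $\pi$ gives a fully faithful functor $\Map(Z,U)\to(\catC/Z)^\simeq$ for each $Z$. We call $\pi$ a \emph{closed universe} if it is univalent and the class $\cS_\pi$ of its pullbacks satisfies:
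\begin{itemize}
\item[--] for each $Z$, the members of $\cS_\pi$ in $\catC/Z$ are closed under finite limits and finite colimits;
\item[--] if $g:Y\to X$ and $f:X\to Z$ are in $\cS_\pi$, then so are the composite $fg$, the dependent product $\Pi_fg$, and the diagonal $X\to X\times_ZX$.
\end{itemize}
For an infinite cardinal $\mu$, let $\catH_\mu$ be the full subcategory of $\catH$ of spaces of weight at most $\mu$.

\begin{theorem}\label{th:main}
Let $\catC$ be $\catH$ or $\catH_\mu$.
\begin{enumerate}
\item $\catC$ has finite limits and colimits, and is locally cartesian closed.
\item Every morphism of $\catC$ is a pullback of a closed universe.
\item No morphism of $\catC$ has all monomorphisms among its pullbacks. In particular, $\catC$ has no subobject classifier.
\end{enumerate}
\end{theorem}

Thus $\catH$ is an elementary $\infty$-topos in the sense of \cite{Mar26} (see also \cite{AP25}), but not in the sense of \cite{Ras18}, where a subobject classifier is required.

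We use the idea of \cite{Ros99,CHR20} twice. First, all fibres are embedded into one injective space $D$. The resulting weak exponentials turn out to be exponentials up to homotopy over every base. This gives (1), by a fibrewise version of Low's use of the specialization order. The main work lies in (2). By (3), which uses only inclusions of subspaces, we cannot collect all fibrations with small fibres. Instead we generate a space of codes inductively, and must prove that the family they denote is fibrant. The ranks of codes need not be locally bounded, so transport along paths cannot simply be defined rank by rank. Injectivity of $D$ solves this problem too. It extends one step of the induction to a continuous map $D\to D$, and a fixed point of this map transports along all paths at once.

Several ingredients are borrowed. The space $D$ is Scott's graph model \cite{Sco76}, and inductively generated codes are the usual way to realize a universe (see \cite{Bee82}). Our last rule for codes combines Milnor's join \cite{Mil56} with the idea of univalent completion \cite{BM18b,Rij17}. As in Voevodsky's model \cite{KL21}, univalence is proved by extending equivalences over a cylinder.

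Section~\ref{sec:H} describes $\catH$ and its slices, and Section~\ref{sec:triv} contains three lemmas on spaces over a cylinder. In Section~\ref{sec:fam} we introduce families of subspaces of $D$, which are used in Section~\ref{sec:lcc} to prove local cartesian closedness. The universe is built and shown to be fibrant in Section~\ref{sec:codes} (Theorem~\ref{th:fib}), and shown to be univalent in Section~\ref{sec:univ} (Theorem~\ref{th:univ}). Section~\ref{sec:enough} completes the proof of Theorem~\ref{th:main}, and the last section gives examples.

\section{The $\infty$-category of topological spaces}\label{sec:H}

Throughout, \emph{spaces are arbitrary topological spaces, maps are continuous}, $I=[0,1]$, and the axiom of choice is assumed. A map $i:Y\to Y'$ is \emph{initial} if $Y$ carries the topology induced by $i$. In that case any two maps $f,g:X\to Y$ with $if=ig$ are homotopic, by the homotopy equal to $f$ at time $0$ and to $g$ afterwards.

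For spaces $X,Y$ over $Z$, let $\Map_Z(X,Y)$ be the Kan complex whose $n$-simplices are the maps $X\times\Delta^n\to Y$ over $Z$. We omit $Z$ when it is a point. For a finite simplicial set $K$, simplicial maps $K\to\Map_Z(X,Y)$ correspond to maps $X\times|K|\to Y$ over $Z$. In this way $\Top/Z$ is enriched in Kan complexes. An \emph{equivalence over $Z$} is a fibre homotopy equivalence. Equivalences are stable under pullback, and remain equivalences when viewed over $Z'$ through a map $Z\to Z'$. The $\infty$-category associated with the enriched category $\Top$ is $\catH$; it is also presented by Str\o m's model structure \cite{Str72}.

A space over $T\times I$ is \emph{trivial} if it is equivalent over $T\times I$ to $Y\times I$, for some space $Y$ over $T$. One may then take for $Y$ its restriction to $T\times\{0\}$. The same terminology applies to other compact intervals. A space $X$ over $Z$ is \emph{fibrant} if $H^*X$ is trivial for every map $H:T\times I\to Z$. We will use two results from \cite[Theorem~3.3 and Section~6]{Dol63}.

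\begin{theorem}[Dold]\label{th:dold}
\leavevmode
\begin{enumerate}
\item A map over $Z$ is an equivalence if it is an equivalence over each member of a numerable open cover of $Z$.
\item Every Hurewicz fibration over $T\times I$ is trivial.
\end{enumerate}
\end{theorem}

Recall that every countable cover by cozero sets is numerable. The following well-known lemma says that fibrant spaces are the same as Dold fibrations.

\begin{lemma}
A space over $Z$ is fibrant if, and only if, it is equivalent over $Z$ to a Hurewicz fibration.
\end{lemma}

\begin{proof}
Sufficiency follows from Theorem~\ref{th:dold}(2). If $X$ is fibrant, its pullback along the evaluation $Z^I\times I\to Z$ is trivial. Hence $\ev_0^*X$ and $\ev_1^*X$ are equivalent over $Z^I$, and so over $Z$ through $\ev_1$. The former is the mapping path fibration of $X\to Z$. The latter is equivalent to $X$, by shrinking paths to their end points.
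\end{proof}

For a Hurewicz fibration $Y\to Z$, the map $\Map(X,Y)\to\Map(X,Z)$ is a Kan fibration with fibres $\Map_Z(X,Y)$. This gives the following standard descriptions for Hurewicz fibrations, and by the lemma they extend to fibrant spaces.
\begin{itemize}
\item[--] The slice $\catH/Z$ is equivalent to the $\infty$-category associated with the full enriched subcategory of $\Top/Z$ of fibrant spaces. Ordinary pullbacks of fibrant spaces are pullbacks in $\catH$.
\item[--] If $Y$ is fibrant over $U$, the space of squares in $\catH$ from $X\to Z$ to $Y\to U$ is the Kan complex $\Map(Z,U)\times_{\Map(X,U)}\Map(X,Y)$.
\end{itemize}

Finally, consider maps $f:X_1\to X_0$ and $g:X_2\to X_0$ over $Z$. Their \emph{double mapping track} is the space of triples $(x_1,\omega,x_2)$, where $\omega$ is a path from $f(x_1)$ to $g(x_2)$ in a fibre of $X_0$. It is their pullback in the $\infty$-category associated with $\Top/Z$. Dually, the double mapping cylinder of a span is its pushout there. Up to equivalence, both depend only on the isomorphism class of the given diagram in the homotopy category of $\Top/Z$.

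\section{Trivial spaces over a cylinder}\label{sec:triv}

\begin{lemma}\label{lem:const}
Every map $Y\times I\to Y'\times I$ over $T\times I$ is homotopic over $T\times I$ to $\varphi\times1$, where $\varphi$ is its restriction to $T\times\{0\}$. Consequently:
\begin{enumerate}
\item a map between trivial spaces which is an equivalence over $T\times\{0\}$ is an equivalence;
\item double mapping tracks and double mapping cylinders of trivial spaces are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The map has the form $(y,t)\mapsto(\varphi_t(y),t)$, and $(\varphi_{st}(y),t)$ is the required homotopy. This gives (1). It also shows that a span or cospan of trivial spaces is isomorphic, in the homotopy category, to the product with $I$ of a diagram over $T$. This gives (2).
\end{proof}

The next lemma is a version with parameters of Dold's theorem that being a Dold fibration is a local property.

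\begin{lemma}\label{lem:local}
Let $X$ be a space over $T\times I$, and let $w_n:T\times I\to I$ $(n\in\N)$ be maps without common zero. Assume that $X$ is trivial over $T'\times J$ whenever $T'\subseteq T$, $J\subseteq I$ is a non-degenerate closed interval, and some $w_n$ is positive on $T'\times J$. Then $X$ is trivial.
\end{lemma}

\begin{proof}
First we show that triviality can be tested on a numerable cover of $T$. Let $(\tau,\sigma):X\to T\times I$ be the projection. View $X\times I$ over $T\times I$ through $\tau\times1$, and consider the map $j=(1,\sigma):X\to X\times I$ over $T\times I$. If $j$ is an equivalence, then $X$ is trivial. Conversely, $j$ is natural in $X$, and $-\times I$ preserves equivalences. For $X=Y\times I$ we have $j(y,s)=(y,s,s)$, which is an equivalence with inverse $(y,s,t)\mapsto(y,t)$. So $X$ is trivial exactly when $j$ is an equivalence, and Theorem~\ref{th:dold}(1) applies.

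Next, let $0\le b<c<d\le1$, and let $f:Y\times[0,c]\to X$ and $g:Y'\times[b,d]\to X$ be equivalences over $T\times[0,c]$ and $T\times[b,d]$ respectively. We claim that $X$ is trivial over $T\times[0,d]$. By Lemma~\ref{lem:const}, over $T\times[b,c]$ the map $f$ is homotopic to $g(\varphi\times1)$, for an equivalence $\varphi:Y\to Y'$. Hence we may assume that $Y'=Y$ and that there is a homotopy $K$ from $f$ to $g$ over $T\times[b,c]$. Put
\[
h(y,t)=\begin{cases}f(y,t)&\text{if }t\le b,\\ K\bigl(y,t,\frac{t-b}{c-b}\bigr)&\text{if }b\le t\le c,\\ g(y,t)&\text{if }c\le t.\end{cases}
\]
Then $h$ is homotopic to $f$ over $T\times[0,c)$ and to $g$ over $T\times(b,d]$. By Theorem~\ref{th:dold}(1) it is an equivalence.

Finally, for a non-empty finite sequence $k=(n_1,\dots,n_m)$, let $J_i=[\frac{i-1}{m+1},\frac{i+1}{m+1}]$ and
\[
u_k(\tau)=\min_{1\le i\le m}\ \min_{t\in J_i}w_{n_i}(\tau,t).
\]
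By compactness, the $u_k$ are continuous and their countably many cozero sets $T_k$ cover $T$. By hypothesis $X$ is trivial over each $T_k\times J_i$. By the claim it is trivial over $T_k\times I$, and by the first paragraph it is trivial.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $A$ be trivial over $T\times I$, and let $X$ be a space over $A$. Assume that $H^*X$ is trivial for every homotopy $H:Y\times I\to A$ whose composite with $A\to T$ is constant in time. Then $X$ is trivial over $T\times I$.
\end{lemma}

\begin{proof}
Put $Z=T\times I$. Let $e:A_0\times I\to A$ be an equivalence over $Z$, with inverse $d$. The hypothesis applies to $H=e$, so $e^*X$ is trivial over $A_0\times I$, and hence over $Z$. It remains to see that $e^*X\to X$ is an equivalence over $Z$.

Let $H:A\times I\to A$ be a homotopy over $Z$ from $1_A$ to $ed$. Since $H^*X$ is trivial, the inclusions of $X$ and of $(ed)^*X$ into $H^*X$ are equivalences over $Z$. Their composites with $H^*X\to X$ are the identity and the canonical map $(ed)^*X\to X$. So the latter is an equivalence over $Z$. The same argument applies to $e^*X$ and a homotopy over $Z$ from the identity to $de$. Thus, in
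\[
e^*d^*e^*X\longrightarrow d^*e^*X\longrightarrow e^*X\longrightarrow X,
\]
both composites of two consecutive maps are equivalences over $Z$. Therefore all three maps are.
\end{proof}

\section{Families of subspaces of an injective space}\label{sec:fam}

Fix an infinite cardinal $\mu$. Let $D$ be the power set of $\mu$, with basic open sets ${\uparrow}F=\{x\mid F\subseteq x\}$ for finite $F$, and write $\bot$ for $\varnothing\in D$. As $D$ is a power of the Sierpi\'nski space, we have:
\begin{itemize}
\item[--] $D$ is homeomorphic to $D^\N$, and union is a map $D\times D\to D$;
\item[--] a map into $D$ defined on an open subset stays continuous when extended by $\bot$;
\item[--] every map $D\to D$ is monotone, and so has a fixed point by Tarski's theorem;
\item[--] every space of weight at most $\mu$ has an initial map into $D$, which is an embedding if the space is $T_0$.
\end{itemize}
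The last item applies to countable products and coproducts of copies of $D$, $I$ and $D^I$. For each such space we fix an embedding into $D$ and denote it by $\langle-\rangle$.

Choose a bijection $(F,m)\mapsto[F,m]$ from the set of pairs consisting of a finite $F\subseteq\mu$ and an $m\in\mu$ onto $\mu$. Following \cite{Sco76}, define
\[
f\cdot x=\{m\mid[F,m]\in f\text{ for some finite }F\subseteq x\}.
\]
This is a map $D\times D\to D$, and $(f\cup g)\cdot x=(f\cdot x)\cup(g\cdot x)$. The next lemma combines injectivity and exponentiability of $D$; it is the form in which we use the idea of \cite{Ros99,CHR20}.

\begin{lemma}\label{lem:key}
Let $i=(z,x):Y\to Z\times D$ be initial and let $g:Y\to D$ be a map. Then there is a map $f:Z\to D$ with $f(z(y))\cdot x(y)=g(y)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $[F,m]\in f(z_0)$ if $z_0$ has an open neighbourhood $O$ such that $m\in g(y)$ for all $y\in i^{-1}(O\times{\uparrow}F)$. This is an open condition on $z_0$, so $f$ is continuous. Clearly $f(z(y))\cdot x(y)\subseteq g(y)$. The converse holds because the sets $i^{-1}(O\times{\uparrow}F)$ form a base of $Y$.
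\end{proof}

A \emph{family} over $Z$ is an arbitrary function $S:Z\to\cP(D)$, $z\mapsto S_z$. We identify it with the subspace $\{(z,x)\mid x\in S_z\}$ of $Z\times D$, viewed over $Z$. Pullback of families is composition of functions. By Lemma~\ref{lem:key}, every map $\varphi:S\to S'$ of families over $Z$ has a \emph{realizer}, that is, a map $f:Z\to D$ with $\varphi(z,x)=(z,f(z)\cdot x)$.

\begin{lemma}\label{lem:fam}
Every space $X$ over $Z$ which has weight at most $\mu$ is equivalent over $Z$ to a family.
\end{lemma}

\begin{proof}
Choose an initial map $X\to D$, and let $S$ be the image of the induced map $X\to Z\times D$. The surjection $q:X\to S$ is initial, so any section $s$ of it is continuous. Since $qsq=q$, the map $sq$ is homotopic to $1_X$ over $S$, and hence over $Z$.
\end{proof}

We now define some operations on subsets of $D$. They will be applied to families pointwise, and so commute strictly with pullback. For $S,S'\subseteq D$, put
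\[
S\To S'=\{f\in D\mid f\cdot x\in S'\text{ for all }x\in S\}.
\]
Let $\Eq(S,S')$ be the set of all $\langle f,g,h,k\rangle$ such that $f\in S\To S'$, $g\in S'\To S$, the formula $h\cdot\langle x,t\rangle$ defines a homotopy in $S$ from $g\cdot(f\cdot x)$ to $x$, and $k\cdot\langle x',t\rangle$ defines a homotopy in $S'$ from $f\cdot(g\cdot x')$ to $x'$. Applying Lemma~\ref{lem:key} to the two maps and the two homotopies which make up an equivalence, we obtain:

\begin{lemma}\label{lem:eq}
Families $S,S'$ over $Z$ are equivalent if, and only if, there is a map $e:Z\to D$ with $e(z)\in\Eq(S_z,S'_z)$ for all $z\in Z$.
\end{lemma}

For $f\in S_1\To S_0$ and $g\in S_2\To S_0$, put
\[
\Pb(S_0,S_1,S_2,f,g)=\{\langle x_1,\omega,x_2\rangle\mid x_1\in S_1,\ x_2\in S_2,\ \omega\in S_0^I,\ \omega(0)=f\cdot x_1,\ \omega(1)=g\cdot x_2\}.
\]
For $f\in S_0\To S_1$ and $g\in S_0\To S_2$, let $\Po(S_0,S_1,S_2,f,g)$ be the set
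\[
\{\langle0,\bot,x_1,\bot\rangle\mid x_1\in S_1\}\cup\{\langle t,x,f\cdot x,g\cdot x\rangle\mid0<t<1,\ x\in S_0\}\cup\{\langle1,\bot,\bot,x_2\rangle\mid x_2\in S_2\}.
\]

\begin{lemma}\label{lem:pbpo}
Applied to families over $Z$ and realizers of maps between them, $\Pb$ gives the double mapping track, and $\Po$ gives a space equivalent over $Z$ to the double mapping cylinder.
\end{lemma}

\begin{proof}
The first assertion is immediate. The evident bijection from the double mapping cylinder $M$ to $\Po$ is continuous, since its last three coordinates are extensions by $\bot$. Let $\lambda:I\to I$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and affine in between. Replacing $t$ by $\lambda(t)$ defines a function $\Po\to M$, which is continuous on each of the three corresponding closed pieces. Replacing $t$ by $t'=(1-s)t+s\lambda(t)$ gives the two homotopies. On $M$ this is continuous because $-\times I$ preserves quotients. On $\Po$ it keeps the last three coordinates on the open sets $\{0<t'<1\}$, $\{t'<1\}$ and $\{t'>0\}$ respectively, and replaces them by $\bot$ elsewhere. So it is continuous there too.
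\end{proof}

\section{$\catH$ is locally cartesian closed}\label{sec:lcc}

For families $S,S'$ over $Z$, application gives a map $(S\To S')\times_ZS\to S'$, and Lemma~\ref{lem:key} says that this is a weak exponential in $\Top/Z$. More is true; compare \cite{Low26} for the case where $Z$ is a point.

\begin{proposition}\label{prop:exp}
For every space $W$ over $Z$, the induced map
\[
\varepsilon:\Map_Z(W,S\To S')\longrightarrow\Map_Z(W\times_ZS,S')
\]
is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Let $n\ge0$, let $\varphi:W\times\partial\Delta^n\to(S\To S')$ be a map over $Z$, and let $\sigma$ be an $n$-simplex of the codomain with boundary $\varepsilon\varphi$. It suffices to find an $n$-simplex $\psi$ with $\varepsilon\psi=\sigma$, together with a homotopy from $\varphi$ to the boundary of $\psi$ which $\varepsilon$ makes constant.

Let $\psi:W\times\Delta^n\to D$ be a realizer of $\sigma$. On $W\times\partial\Delta^n$, the maps $\varphi$, $\psi$ and $\varphi\cup\psi$ realize the same map of families. Take the homotopy which is $\varphi$ for $t=0$, $\varphi\cup\psi$ for $0<t<1$, and $\psi$ for $t=1$. It is continuous, being the union of two extensions by $\bot$.
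\end{proof}

\begin{corollary}\label{cor:triv}
The operations $\To$, $\Pb$ and $\Po$ take trivial families to trivial families, and hence fibrant families to fibrant families.
\end{corollary}

\begin{proof}
For $\Pb$ and $\Po$, use Lemmas~\ref{lem:const} and~\ref{lem:pbpo}. By Proposition~\ref{prop:exp}, $S\To S'$ represents the functor $\pi_0\Map_Z(-\times_ZS,S')$ on the homotopy category of $\Top/Z$. Its equivalence class therefore depends only on those of $S$ and $S'$. If these are trivial over $T\times I$, we may replace them by families which do not depend on $t\in I$, and then $S\To S'$ does not depend on $t$ either.
\end{proof}

\begin{theorem}\label{th:lcc}
$\catH$ and $\catH_\mu$ have finite limits and colimits, and are locally cartesian closed.
\end{theorem}

\begin{proof}
Take finitely many maps into $Z$, and assume that their domains and $Z$ have weight at most $\mu$; in $\catH$ we can choose $\mu$ accordingly. Their mapping path spaces again have weight at most $\mu$. So, by Lemma~\ref{lem:fam}, these objects of $\catH/Z$ are represented by fibrant families. By Lemma~\ref{lem:pbpo}, Proposition~\ref{prop:exp} and Corollary~\ref{cor:triv}, the operations $\Pb$, $\Po$ and $\To$ give pullbacks, pushouts and exponentials in $\catH/Z$. The objects $Z$ and $\varnothing$ are terminal and initial. All families over $Z$ have weight at most $\mu$, so these constructions do not leave $\catH_\mu$.
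\end{proof}

\section{The family of codes is fibrant}\label{sec:codes}

From now on \emph{we fix a fibrant family $P$ over a space $B$ of weight at most $\mu$}, and an initial map $\beta:B\to D$. Put $L=I\times D\times D$. Embed the coproduct
\[
D+D^2+D^5+D^5+D^2+L^\N
\]
into $D$, and write $\langle i;y\rangle$ for the image of a point $y$ of the $i$-th summand, $0\le i\le5$.

For a pair $c=(r,S)$ in $D\times\cP(D)$ we write $|c|=r$ and $E_c=S$, and call $|c|$ the \emph{name} of $c$. The set $V$ of \emph{codes} is the least subset of $D\times\cP(D)$ closed under the following rules.
\begin{enumerate}[label=(C\arabic*),start=0]
\item If $b\in B$, then $(\langle0;\beta(b)\rangle,P_b)$ is a code.
\item If $c_0,c_1$ are codes, then so is $(\langle1;|c_0|,|c_1|\rangle,E_{c_0}\To E_{c_1})$.
\item If $c_0,c_1,c_2$ are codes, $f\in E_{c_1}\To E_{c_0}$ and $g\in E_{c_2}\To E_{c_0}$, then
\[(\langle2;|c_0|,|c_1|,|c_2|,f,g\rangle,\ \Pb(E_{c_0},E_{c_1},E_{c_2},f,g))\]
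is a code.
\item If $c_0,c_1,c_2$ are codes, $f\in E_{c_0}\To E_{c_1}$ and $g\in E_{c_0}\To E_{c_2}$, then
\[(\langle3;|c_0|,|c_1|,|c_2|,f,g\rangle,\ \Po(E_{c_0},E_{c_1},E_{c_2},f,g))\]
is a code.
\item If $c_0$ is a code, $f\in D$, and $d_x$ is a code with name $f\cdot x$ for each $x\in E_{c_0}$, then
\[(\langle4;|c_0|,f\rangle,\ \{\langle x,y\rangle\mid x\in E_{c_0},\ y\in E_{d_x}\})\]
is a code.
\item Let $S\subseteq D$ and $u=(w_n,r_n,e_n)_n\in L^\N$, with some $w_n>0$. If, for each $n$ with $w_n>0$, $c_n$ is a code with name $r_n$ and $e_n\in\Eq(S,E_{c_n})$, then $(\langle5;u\rangle,S)$ is a code.
\end{enumerate}
The \emph{rank} of a code is the first stage of the transfinite iteration of these rules at which it appears. For each code $c$, choose an instance of a rule which produces $c$ from codes of smaller rank, and call those codes the \emph{children} of $c$.

We give $V$ the topology induced by $|-|:V\to D$. Then $V$ is the coproduct of the subspaces $V_0,\dots,V_5$ of codes produced by the six rules. The data listed in the name of $c$ depend continuously on $c$. Since $|-|$ and $\beta$ are initial, all our choices are continuous too. That is, $b$ and the children $c_i$ in (C0)--(C4) are continuous in $c$, the child $d_x$ is continuous in $(c,x)$, and the child $c_n$ in (C5) is continuous on the open set where $w_n>0$.

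The function $c\mapsto E_c$ is a family $E$ over $V$. To prove that it is fibrant, we use induction on paths rather than on codes. For $\gamma,\delta\in V^I$, write $\delta\prec\gamma$ if there is a map $\theta:I\to I$ such that $\delta(t)$ is a child of $\gamma(\theta(t))$ for all $t$.

\begin{lemma}\label{lem:wf}
The relation $\prec$ is well-founded.
\end{lemma}

\begin{proof}
Suppose that $\gamma_{n+1}\prec\gamma_n$ for all $n$, as witnessed by maps $\theta_n$. By compactness of $I^\N$ there is a sequence $(s_n)$ with $\theta_n(s_{n+1})=s_n$ for all $n$. The ranks of the codes $\gamma_n(s_n)$ then decrease strictly, which is impossible.
\end{proof}

\begin{theorem}\label{th:fib}
The family $E$ is fibrant over $V$.
\end{theorem}

\begin{proof}
For $\gamma\in V^I$, let $|\gamma|\in D^I$ be the path of names; the map $\gamma\mapsto|\gamma|$ is initial. Say that $\rho\in D$ \emph{transports along} $\gamma$ if
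\[
\rho\cdot\langle|\gamma|,t\rangle\in\Eq(E_{\gamma(0)},E_{\gamma(t)})\qquad\text{for all }t\in I.
\]
By Lemma~\ref{lem:eq}, it suffices to find one $\rho$ which transports along every path. Consider the subspace
\[
T=\{(\rho,\gamma)\in D\times V^I\mid\rho\text{ transports along every }\delta\prec\gamma\},
\]
and write its points as $\tau=(\rho_\tau,\gamma_\tau)$. We have the following property.
\begin{itemize}
\item[$(*)$] If $m:Y\to T$ and $H:Y\times I\to V$ are maps with $H(y,-)\prec\gamma_{m(y)}$ for all $y$, then $H^*E$ is trivial.
\end{itemize}
Indeed, the map $(y,t)\mapsto\rho_{m(y)}\cdot\langle|H(y,-)|,t\rangle$ takes values in $\Eq(E_{H(y,0)},E_{H(y,t)})$, and Lemma~\ref{lem:eq} applies.

Let $G:T\times I\to V$ be given by $G(\tau,t)=\gamma_\tau(t)$. \emph{We claim that $X=G^*E$ is trivial.} As $I$ is connected, $T$ is the coproduct of the subspaces $T_i$ of those $\tau$ for which $\gamma_\tau$ lies in $V_i$. We treat them separately.

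Over $T_0\times I$, the family $X$ is a pullback of $P$. It is trivial because $P$ is fibrant.

Let $i=1,2,3$. Each child defines a map $c_jG:T_i\times I\to V$ to which $(*)$ applies, with $\theta=1_I$. So $X$ is obtained from trivial families by $\To$, $\Pb$ or $\Po$, and is trivial by Corollary~\ref{cor:triv}.

Let $i=4$. As before, $A=(c_0G)^*E$ is trivial. Let $d:A\to V$ send $(\tau,t,x)$ to the child $d_x$ of $G(\tau,t)$. Then $X$ is homeomorphic to $d^*E$ over $T_4\times I$. A homotopy $H:Y\times I\to A$ which is constant in time over $T_4$ has the form
\[
H(y,s)=(m(y),\theta(y,s),x(y,s)),
\]
and $\theta(y,-)$ witnesses $dH(y,-)\prec\gamma_{m(y)}$. By $(*)$, $H^*d^*E$ is trivial. Hence $X$ is trivial by Lemma~\ref{lem:sum}.

Let $i=5$. The maps $w_nG:T_5\times I\to I$ have no common zero. Suppose that $w_nG$ is positive on $T'\times J$. Over $T'\times J$, the map $e_nG$ shows that $X$ is equivalent to $(c_nG)^*E$. The latter is trivial by $(*)$, with $\theta$ the increasing affine bijection $I\to J$. Hence $X$ is trivial by Lemma~\ref{lem:local}. This proves the claim.

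By the claim and Lemma~\ref{lem:eq}, there is a map $k:T\times I\to D$ with
\[
k(\rho,\gamma,t)\in\Eq(E_{\gamma(0)},E_{\gamma(t)}).
\]
The map $T\times I\to D\times D$ sending $(\rho,\gamma,t)$ to $(\rho,\langle|\gamma|,t\rangle)$ is initial. So Lemma~\ref{lem:key} gives a map $\Psi:D\to D$ with
\[
\Psi(\rho)\cdot\langle|\gamma|,t\rangle=k(\rho,\gamma,t)\qquad\text{for all }(\rho,\gamma)\in T,\ t\in I.
\]
In other words, if $\rho$ transports along every $\delta\prec\gamma$, then $\Psi(\rho)$ transports along $\gamma$. Now let $\rho$ be a fixed point of $\Psi$. By Lemma~\ref{lem:wf} and induction, $\rho$ transports along every path.
\end{proof}

Put $U=V_5$, and let $\pi$ be the restriction of $E$ to $U$. A family over an arbitrary space $Z$ is called \emph{small} if it equals $c^*E$ for some map $c:Z\to V$. By Theorem~\ref{th:fib}, small families are fibrant.

\begin{proposition}\label{prop:small}
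\leavevmode
\begin{enumerate}
\item $P$ is small, and small families are closed under pullback, $\To$, $\Pb$ and $\Po$.
\item If $A$ is small over $Z$ and $X$ is small over $A$, then $X$ is homeomorphic over $Z$ to a small family.
\item Every family over $Z$ which is equivalent to a small one equals $a^*E$ for some map $a:Z\to U$. In particular, it is small.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply a rule at every point of $Z$. The resulting function into $V$ is continuous because its name is. For (1), use (C0)--(C3). For (2), write $X=d^*E$. Lemma~\ref{lem:key} gives a map $f:Z\to D$ with $f(z)\cdot x=|d(z,x)|$ for $(z,x)\in A$, and (C4) applies. For (3), let $S$ be equivalent to $c^*E$, and let $e$ be as in Lemma~\ref{lem:eq}. Apply (C5) to $S_z$ and the sequence whose first term is $(1,|c(z)|,e(z))$ and whose other terms are $(0,\bot,\bot)$.
\end{proof}

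\section{The morphism $\pi$ is univalent}\label{sec:univ}

We start with a variant of the shift homotopy which is familiar from Milnor's join.

\begin{lemma}\label{lem:shift}
Let $\kappa:C\times I\to C$ be a homotopy from $1_C$ to a constant map, and let $u,v:Y\to C^\N$ be maps. There is a homotopy $h$ from $u$ to $v$ such that:
\begin{enumerate}[(a)]
\item each $h_m(y,t)$ has the form $\kappa(u_n(y),s)$ or $\kappa(v_n(y),s)$;
\item for each $n$, the interval $[0,\frac12]$ is the union of two closed intervals, on each of which some fixed coordinate of $h$ equals $u_n$; and likewise for $[\frac12,1]$ and $v_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=(u_0,u_0,v_0,u_1,v_1,\dots)$, so that $g_{2n+1}=u_n$ and $g_{2n+2}=v_n$. We deform $g$ into $u$ in infinitely many steps. Step $m$ takes place during $[1-2^{-m},1-2^{-m-1}]$. It moves the $m$-th coordinate from $g_m$ to $u_m$, by $\kappa$ followed by its reverse, and changes nothing else. Each coordinate of this deformation is continuous on $Y\times I$. Moreover, $u_n$ is the coordinate $2n+1$ until step $2n+1$ begins, and it is the coordinate $n$ once step $n$ has ended. These two periods cover $I$. Deform $g$ into $v$ in the same way, and let $h$ be the reverse of the first deformation followed by the second.
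\end{proof}

Let $X$ be fibrant over $Z$, and let $\Sq(X)$ be the Kan complex of squares from $X\to Z$ to $\pi$, as in Section~\ref{sec:H}. Its $n$-simplices are the pairs $(a,\alpha)$, where $a:Z\times\Delta^n\to U$ is a map and $\alpha:X\times\Delta^n\to a^*E$ is a map over $Z\times\Delta^n$. A vertex $(a,\alpha)$ is a pullback square in $\catH$ exactly when $\alpha$ is an equivalence over $Z$. We then call it \emph{cartesian}.

\begin{proposition}\label{prop:conn}
Any two cartesian vertices of $\Sq(X)$ lie in the same component.
\end{proposition}

\begin{proof}
\emph{Step 1. If $a^*E$ and $b^*E$ are the same family $S$, then $(a,\alpha)$ and $(b,\alpha)$ lie in the same component.} Write $|a|=\langle5;u\rangle$ and $|b|=\langle5;v\rangle$, with $u,v:Z\to L^\N$. Call $(w,r,e)\in L$ \emph{admissible at $z$} if $w=0$, or if $e\in\Eq(S_z,E_c)$ for some code $c$ with name $r$. All $u_n(z)$ and $v_n(z)$ are admissible at $z$. The contraction
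\[
\kappa((w,r,e),s)=\begin{cases}((1-s)w,r,e)&\text{if }s<1,\\(0,\bot,\bot)&\text{if }s=1\end{cases}
\]
of $L$ is continuous and preserves admissibility. Let $h$ be given by Lemma~\ref{lem:shift}. By (a), all terms of $h(z,t)$ are admissible at $z$. By (b), one of them has positive first coordinate. So $(z,t)\mapsto(\langle5;h(z,t)\rangle,S_z)$ is a homotopy in $U$ from $a$ to $b$, along which $E$ pulls back to $S\times I$. Together with $\alpha\times1$, it is the required edge.

Thus every pair $(S,\alpha)$, with $S$ small and $\alpha:X\to S$ a map over $Z$, determines a component of $\Sq(X)$. We write $(S,\alpha)\sim(S',\alpha')$ if two pairs determine the same component. By Proposition~\ref{prop:small}(3), a small family $M$ over $Z\times I$ and a map $m:X\times I\to M$ over $Z\times I$ define an edge. Hence their restrictions to the two ends satisfy
\begin{equation}\label{eq:edge}
(M_0,m_0)\sim(M_1,m_1).
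\end{equation}
In particular, $(S,\alpha)\sim(S,\alpha')$ whenever $\alpha$ and $\alpha'$ are homotopic over $Z$.

\emph{Step 2. If $\varphi:S\to S'$ is a homeomorphism of small families over $Z$, then $(S,\alpha)\sim(S',\varphi\alpha)$.} Identify $D$ with $D^\N$. The space $D$ is contractible, by the homotopy equal to $x$ for $s<1$ and to $\bot$ for $s=1$. Apply Lemma~\ref{lem:shift} to the maps $u,v:S\to D^\N$ given by $u(z,x)=x$ and $\varphi(z,x)=(z,v(z,x))$. Put
\[
m:S\times I\to Z\times I\times D,\qquad m(z,x,t)=(z,t,h(z,x,t)).
\]
By (b), each $u_n(z,x)$ is a continuous function of $m(z,x,t)$ on the part of the image where $t\le\frac12$. The same holds for each $v_n(z,x)$ where $t\ge\frac12$. Therefore $m$ is an embedding. Its image $M$ is a family homeomorphic to $S\times I$, hence small. We have $M_0=S$, $M_1=S'$, $m_0=1_S$ and $m_1=\varphi$. Now apply \eqref{eq:edge} to $m(\alpha\times1)$.

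\emph{Step 3. Let $q:N\to S$ be a map of small families over $Z$, with a section $s$ such that $sq$ is homotopic to $1_N$ over $S$. Then $(N,\alpha)\sim(S,q\alpha)$.} Write $q(z,y)=(z,q_z(y))$, and let $M$ be the image of the map
\[
m:N\times I\to Z\times I\times D,\qquad m(z,y,t)=\begin{cases}(z,t,\langle q_z(y),y\rangle)&\text{if }t>0,\\(z,0,\langle q_z(y),\bot\rangle)&\text{if }t=0.\end{cases}
\]
Forgetting the last coordinate gives a map $M\to S\times I$, with section $m(s\times1)$. Apply the given homotopy to the last coordinate where $t>0$, and keep $\bot$ where $t=0$. This is a continuous homotopy on $M$, which shows that $M\to S\times I$ is an equivalence over $Z\times I$. So $M$ is small. There are homeomorphisms $M_0\cong S$ and $M_1\cong N$, under which $m_0$ and $m_1$ become $q$ and $1_N$. The assertion follows from \eqref{eq:edge} and Step 2.

\emph{Step 4.} Let $\alpha:X\to S$ and $\alpha':X\to S'$ be equivalences onto small families. Choose an equivalence $\varphi:S\to S'$ with $\varphi\alpha$ homotopic to $\alpha'$ over $Z$. The double mapping track $N$ of $\varphi$ and $1_{S'}$ is a small family, by Proposition~\ref{prop:small}(1). It has projections $q:N\to S$ and $q':N\to S'$, and constant paths give $i:S\to N$ with $qi=1_S$ and $q'i=\varphi$.

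Both projections are equivalences, and both lift homotopies over $Z$. Hence, for every $W$, the functor $\Map_Z(W,-)$ takes them to trivial Kan fibrations. Taking $W=S'$, we obtain a section $s$ of $q'$. Taking $W=N$, we see that $sq'$ and $1_N$ lie in one connected fibre, so they are homotopic over $S'$. The same argument applies to $q$. By Step 3,
\[
(S,\alpha)\sim(N,i\alpha)\sim(S',\varphi\alpha)\sim(S',\alpha').\qedhere
\]
\end{proof}

\begin{theorem}\label{th:univ}
The morphism $\pi$ is univalent in $\catH$.
\end{theorem}

\begin{proof}
Every morphism of $\catH$ is represented by a fibrant space $X$ over some $Z$. Let $Q$ be the union of the components of the cartesian vertices of $\Sq(X)$. All vertices of $Q$ are cartesian, and we must show that $Q$ is empty or contractible. It suffices to prove that any two maps $K\to Q$ are homotopic, for $K=\partial\Delta^n$ and $n\ge1$.

A map $K\to Q$ is a vertex $(a,\alpha)$ of $\Sq(X\times|K|)$ such that $\alpha$ is an equivalence over $Z\times\{v\}$, for each vertex $v$ of $K$. Let $O_v$ be the open star of $v$. Pull $\alpha$ back along the homotopy $Z\times O_v\times I\to Z\times|K|$ which contracts $O_v$ to $v$. Its domain and codomain become trivial, so Lemma~\ref{lem:const}(1) shows that $\alpha$ is an equivalence over $Z\times O_v$. By Theorem~\ref{th:dold}(1), $(a,\alpha)$ is cartesian.

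By Proposition~\ref{prop:conn}, applied to $X\times|K|$, any two maps $K\to Q$ are therefore homotopic in $\Sq(X)$. Since $Q$ is a union of components, they are homotopic in $Q$.
\end{proof}

\section{$\catH$ has enough closed universes}\label{sec:enough}

Assertion (1) of Theorem~\ref{th:main} is Theorem~\ref{th:lcc}. We now prove the other two.

\begin{theorem}\label{th:enough}
Every morphism $p$ of $\catH_\mu$ is a pullback of a morphism of $\catH_\mu$ which is a closed universe both in $\catH_\mu$ and in $\catH$.
\end{theorem}

\begin{proof}
Represent $p$ by a fibrant family, as in the proof of Theorem~\ref{th:lcc}. Add two isolated points to its base, with fibres $\varnothing$ and $\{\bot\}$, and let $P$ be the resulting fibrant family. Let $\pi$ be constructed from $P$ as in Section~\ref{sec:codes}. Its domain and codomain have weight at most $\mu$, and it is univalent by Theorem~\ref{th:univ}.

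By Theorem~\ref{th:fib} and Proposition~\ref{prop:small}(3), the class $\cS_\pi$ consists of the morphisms which are equivalent, over their codomain, to a small family. It contains $p$, and also the initial and terminal objects of each $\catH/Z$. Morphisms of $\catH/Z$ between small families are represented by maps over $Z$, and these have realizers. So, by Proposition~\ref{prop:small}(1), the members of $\cS_\pi$ in $\catH/Z$ are closed under pullbacks, pushouts and exponentials. By Proposition~\ref{prop:small}(2), $\cS_\pi$ is closed under composition.

Let $g:Y\to X$ and $f:X\to Z$ be in $\cS_\pi$. The dependent product $\Pi_fg$ is the fibre, over the identity, of the morphism of exponentials $Y^X\to X^X$ in $\catH/Z$. The diagonal of $f$ is the pullback, in $\catH/(X\times_ZX)$, of the two tautological sections of the base change of $f$ to $X\times_ZX$. Hence both are in $\cS_\pi$. Finally, $\catH_\mu$ is a full subcategory of $\catH$ closed under all these constructions, so $\pi$ is a closed universe there too.
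\end{proof}

\begin{proposition}\label{prop:noomega}
If $\Omega$ has weight at most $\mu$ and $q:Y\to\Omega$ is any morphism of $\catH$, then some monomorphism of $\catH_\mu$ is not a pullback of $q$.
\end{proposition}

\begin{proof}
We may assume that $q$ is fibrant. Let $Z$ be the Cantor cube $\{0,1\}^\mu$. All paths in $Z$ are constant, so the inclusion of any subspace $A\subseteq Z$ is a Hurewicz fibration. Its diagonal is a homeomorphism, so it is a monomorphism of $\catH_\mu$.

Suppose that each such inclusion is the pullback of $q$ along a map $\chi_A:Z\to\Omega$. Then $A$ is the set of points at which $\chi_A^*Y$ has non-empty fibre. Since $q$ is fibrant, $A$ is determined by the homotopy class of $\chi_A$. Choose an initial map $j:\Omega\to D$. The homotopy class of $\chi_A$ is determined by $j\chi_A$, so $A\mapsto j\chi_A$ is injective. However, $Z$ has $2^\mu$ open sets, so there are at most $(2^\mu)^\mu=2^\mu$ maps $Z\to D$, whereas $Z$ has $2^{2^\mu}$ subsets.
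\end{proof}

Since every morphism of $\catH$ belongs to some $\catH_\mu$, the proof of Theorem~\ref{th:main} is complete.

\section{Examples}

\begin{examples}
\leavevmode
\begin{enumerate}
\item \emph{Second countable spaces carry a cumulative hierarchy of closed universes.} Take $\mu=\omega$, and let $\pi^{(0)}$ be a closed universe classifying $\N\to1$. Given $\pi^{(n)}$, with base $U^{(n)}$, apply Theorem~\ref{th:enough} to the coproduct of $\pi^{(n)}$ and $U^{(n)}\to1$. We obtain a closed universe $\pi^{(n+1)}$ which classifies both. By Lemma~\ref{lem:fam}, every $U^{(n)}$ is homotopy equivalent to a subspace of Scott's domain $\cP(\omega)$. Already $\pi^{(0)}$ classifies all finite CW-complexes, the Cantor space and the Baire space.

\item \emph{Hurewicz fibrations can be classified over arbitrary base spaces.} Given a Hurewicz fibration $p$, replace the universe of Theorem~\ref{th:enough} by its mapping path fibration $\pi'$. Then $p$ is fibre homotopy equivalent to a pullback of $\pi'$. Moreover, for every space $Z$, two maps $Z\to U$ are homotopic if, and only if, the induced pullbacks of $\pi'$ are fibre homotopy equivalent. The classical theorems of this kind \cite{Sta63,May75} concern a fixed fibre and bases of CW homotopy type. Here $p$ need not even be locally fibre homotopy trivial.

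\item \emph{Excluded middle fails in $\pi^{(0)}$.} Let $Z=\{0,1\}^\N$. The clopen subspace $\{(z,n)\mid z_n=0\}$ of $Z\times\N$ is classified by $\pi^{(0)}$. Hence so is its dependent product along $Z\times\N\to Z$, which is the inclusion of the zero sequence. The negation of this inclusion is the inclusion of the complement. Their coproduct in $\catH/Z$ has no section, since the zero sequence is not isolated.
\end{enumerate}
\end{examples}

\begin{remark}
Theorem~\ref{th:main} is a statement about $\infty$-categories. The map $\pi$ is a Dold fibration, and the universal properties of the type formers hold up to coherent homotopy. We do not construct a strict model of type theory whose types are Hurewicz fibrations. In particular, we do not answer the question in \cite{OP19} about univalent universes in Moore path models. According to \cite{Mar26}, on which nothing above depends, elementary $\infty$-toposes are the localizations of models of homotopy type theory with enough univalent universes. By Theorem~\ref{th:main}, that result applies to the essentially small $\infty$-categories $\catH_\mu$.
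\end{remark}

\end{document}
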